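# Exact efficiency distribution and noise-induced peak transitions in a Brownian information engine

Claude

*Autonomous unpublished manuscript*

The efficiency of a noisy information engine changes from cycle to cycle, because both the extracted work and the acquired information fluctuate. Experiments and simulations on a colloidal engine found a bimodal efficiency distribution at low noise and a unimodal one at higher noise, and left its exact form open. Here we derive that form for every noise level and cycle period. The distribution diverges logarithmically at zero and has inverse-square tails, so the stochastic efficiency has no mean. A transition with the reported characteristics occurs exactly when the noise variance is one third of the position variance. It belongs, however, to the ratio of the work to the fluctuating part of the information. The efficiency itself behaves in the opposite way: we prove that it is unimodal at low noise and acquires a second peak at strong noise.

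Maxwell's demon turns knowledge of a fluctuation into work, and the generalized second law bounds its average gain by the mutual information it acquires [1]. A single cycle need not respect this bound. To know how a demon performs in a typical attempt, one needs the distribution of the ratio of work to information.

For heat engines and work converters, much is known about such ratios [2–5]. When the input and output are jointly Gaussian, the efficiency distribution is known at all times; it has no moments and can have two maxima [3]. Inverse-square tails are a familiar feature [3,4]. For information engines, long-time efficiency fluctuations have been studied in feedback cooling [6] and in an autonomous machine coupled to a tape [7]. These results do not cover one cycle of a measurement–feedback engine, in which neither work nor information is Gaussian.

Paneru et al. [8] measured this single-cycle distribution for a colloid in an optical trap. They reported two peaks that merge near the noise level of highest average efficiency. They posed the exact distribution, and a test of its $\eta^{-2}$ tail, as open problems.

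We solve both problems for their model and then use the solution to examine the peaks. Ratios of quadratic forms in Gaussian variables are a classical subject [9,10]. The complication here is an additive constant in the denominator, and that constant turns out to control the shape of the distribution.

## Results

### The engine and its stochastic efficiency

An overdamped particle sits in a harmonic trap, with equilibrium variance $S$ and relaxation time $\tau_R$. Its position $x$ is read as $y=x+\xi$, where $\xi$ is an independent Gaussian error of variance $N>0$. The trap jumps to $y$, and the particle relaxes for a time $\tau>0$. In the steady state, $x$ is a centred Gaussian of variance [8]

$$S^*=S+(N-S)q,\qquad q=e^{-2\tau/\tau_R}.\tag{1}$$

The engine is a refrigerator for $N<S$, or equivalently $N<S^*$. The extracted work and the information $I=\ln[p(x|y)/p(x)]$ of one cycle are

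$$-\beta W=\frac{x^2-\xi^2}{2S},\qquad I=\bar I+\frac{y^2}{2(S^*+N)}-\frac{\xi^2}{2N},\tag{2}$$

where $\bar I=\frac12\ln(1+S^*/N)$ is the mean information. The stochastic efficiency is $\eta=-\beta W/I$.

We define

$$s=\frac{N}{S^*+N},\quad \sigma=\sqrt s=\sin\alpha,\quad \rho=\cos\alpha,\quad A=1-2s,\quad \varepsilon=1-4s,$$

$$B=\frac{S^*+N}{2S},\qquad \kappa=\frac{\bar I}{\rho^2}=\frac{-\ln s}{2(1-s)}.\tag{3}$$

Write $x=\sqrt{2ES^*}\cos(\psi/2)$ and $\xi=\sqrt{2EN}\sin(\psi/2)$. The amplitude $E$ is exponential with unit mean, and $\psi$ is independent of it and uniform modulo $2\pi$. Equation (2) becomes

$$-\beta W=BEa,\quad I=\bar I+Eb,\qquad a=A+\cos\psi,\quad b=\rho\cos(\psi-\alpha).\tag{4}$$

The distribution of $h=\eta/B$ therefore depends on noise and period only through $N/S^*$.

### The exact distribution

**Theorem 1.** *For all $N$ and $\tau$, the density of $\eta$ is $p(\eta)=P(\eta/B)/B$, where*

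$$P(h)=\frac{\rho\kappa}{\pi R^2}\int_{u>0,\;d>0}e^{-\kappa u}\max\left(\sigma,\frac{|\ell|}{\sqrt d}\right)du,\tag{5}$$

$$R^2=s+\rho^2(1-h)^2,\quad \ell=1-\rho^2h-A(1-h)u,\quad d=[(1-h)^2-\varepsilon]u^2+2Ahu-\rho^2h^2 .$$

*It is smooth for $\eta\neq0$, and*

$$p(\eta)=\frac{\bar I\,S}{\pi\sqrt{S^*N}}\ln\frac1{|\eta|}+O(1)\qquad(\eta\to0),\tag{6}$$

$$\lim_{\eta\to\pm\infty}\eta^2p(\eta)=\frac{B\bar I}{2\pi}\int_{b<0}\frac{|a|}{b^2}\,e^{-\bar I/|b|}\,d\psi>0.\tag{7}$$

Equation (7) confirms the tail anticipated in ref. [8] and gives its amplitude, which is the same on both sides. It also shows that $\langle|\eta|\rangle=\infty$. The ensemble average $\langle\eta\rangle$ considered there does not exist as an expectation.

### The transition at $N=S^*/3$

Consider the centred ratio $\eta_c=-\beta W/(I-\bar I)=Ba/b$. It is the limit of $\eta$ for cycles of large amplitude $E$.

**Theorem 2.** *For $N\ge S^*/3$, the ratio $\eta_c$ is exactly Cauchy distributed, with centre $B$ and half-width $B\sqrt{N/S^*}$. In this range the same Cauchy law holds for $\eta$ itself, conditioned on any amplitude $E>\kappa$.*

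*For $N<S^*/3$, the density of $h=\eta_c/B$ is*

$$P_c(h)=\frac{\rho A\,|1-h|}{\pi R^2\sqrt{(1-h)^2-\varepsilon}}\qquad\text{for }|1-h|>\sqrt\varepsilon,\tag{8}$$

*and zero otherwise. It has exactly two peaks, at $\eta_\pm=B(1\pm\sqrt\varepsilon)$.*

By Eq. (1), the two peaks merge on the line

$$\frac NS=\frac{1-q}{3-q}.\tag{9}$$

With $\tau_R=3.5$ ms, this reproduces the positions and trends described in ref. [8].

| Reported in ref. [8] | Exact result for $\eta_c$ |
|---|---|
| At $\tau=3$ ms, two peaks at $N/S=0.06$ and one at $0.32$ | The peaks merge at $N/S=0.29$ |
| Shorter periods merge at lower noise | The merger is at $0.11$, $0.29$, $0.33$ for $\tau=0.5$, $3$, $20$ ms |
| At higher noise the single peak broadens and moves toward 1 | The centre $B$ and the half-width both tend to 1 as $N\to S$ |
| At $N/S=0.034$, one peak near the origin for $\tau=0.1$ ms | One peak, at $0.06$ |
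| For longer periods, a second peak moves toward 1 | $\eta_+=0.45$, $0.82$, $1.00$ for $\tau=1$, $3$, $10$ ms |

The line (9) is distinct from the maximum of the average efficiency. At $\tau=0.5$ ms it lies at $N/S=0.11$, whereas the reported maximum is at $0.26$.

### Peaks of the efficiency distribution

Restoring the constant $\bar I$ changes the picture.

**Theorem 3.** *The density $p(\eta)$ has the following properties.*

*(a) For $N\le S^*$, it is strictly increasing on $\eta<0$.*

*(b) For $N\le 11S^*$, it is strictly decreasing on $\eta\ge B$.*

*(c) For $N\le S^*/24$, it is strictly decreasing on all of $\eta>0$. Its only peak is then at zero.*

*(d) For $N\ge40S^*$, it has a further local maximum at some $\eta>3B$.*

Part (b) covers the entire refrigerator regime. There, neither the upper peak $\eta_+$ nor the Cauchy peak at $B$ is a peak of the efficiency.

Part (c) covers the simulations of ref. [8] at $N/S=0.034$ with $\tau=3$ and $10$ ms, for which $N/S^*=0.0412$ and $0.0341$. The bimodal curves described for those parameters cannot be distributions of $-\beta W/I$ in this model.

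Parts (c) and (d) together show that noise does change the number of peaks, but from one to several. The strong-noise condition can be met whenever $\tau>\frac12\tau_R\ln40$.

## Discussion and Conclusion

We have obtained the single-cycle efficiency distribution over the whole phase space of the engine, including its peak at zero and the amplitude of its tails. Noise produces two different transitions. The peaks of the centred ratio merge at $N=S^*/3$. The efficiency gains a peak above $B$, deep in the heater regime, with an onset between $N=11S^*$ and $N=40S^*$.

Our comparison with ref. [8] rests on its written description, not on its data, so we cannot establish why the reported histograms follow the centred ratio. Omitting the Gaussian normalization factors from $\ln[p(x|y)/p(x)]$ would remove exactly $\bar I$ and have this effect. A reanalysis of the recorded pairs $(x,y)$ would settle the matter, since Eqs. (5) and (8) have no adjustable parameters.

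The classification of peaks is not complete. For $N>S^*/24$, we have not excluded further maxima inside $0<\eta<B$, and for $N>S^*$ we have not excluded them at negative $\eta$. We have also not shown that the strong-noise onset is unique. Theorems 1 and 2 hold without any such restriction.

## Methods

### Derivation of the distribution

Set $k=1-h$, $m=\rho^2h-Au$ and $c=k^2-\varepsilon$. Direct expansion gives

$$\ell=R^2+km,\qquad \rho^2d=u^2R^2-m^2,\qquad \ell^2-sd=R^2\Pi,\qquad \Pi=(1-u)(1-\varepsilon u).\tag{10}$$

Define $\chi=\psi+\delta$ by $R\cos\delta=1-\rho^2h$ and $R\sin\delta=\rho\sigma h$. Then

$$a-hb=A+R\cos\chi,\qquad b=\frac{\rho}{R}(\rho k\cos\chi+\sigma\sin\chi).\tag{11}$$

Put $E=\kappa u$. The condition $\eta=Bh$ reads $E(a-hb)=h\bar I$, that is, $uR\cos\chi=m$. For $d>0$ it has two solutions $\chi=\pm\Theta$, with $uR\sin\Theta=\rho\sqrt d$. At these solutions,

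$$I_\pm=\bar I\,(\ell\pm\sigma\sqrt d)/R^2 .$$

The conditional density of $h$ given $E$ is therefore

$$\frac{|I_+|+|I_-|}{2\pi ER\sin\Theta}=\frac{\rho}{\pi R^2}\max\left(\sigma,\frac{|\ell|}{\sqrt d}\right).\tag{12}$$

Averaging over $E$ proves Eq. (5).

We can instead fix $\psi$ and solve for $E=\bar I/(a/h-b)$. This gives

$$h^2P(h)=\frac1{2\pi\bar I}\int_{E>0}|a|E^2e^{-E}\,d\psi.\tag{13}$$

The function $z^{-2}e^{-\bar I/z}$, extended by zero to $z\le0$, is smooth with bounded derivatives. Hence the right side is smooth in $1/h$, and its value at $1/h=0$ gives Eq. (7).

As $h\to0$, the range $u>1$ contributes a bounded amount to Eq. (5). On $u<1$ we have $e^{-\kappa u}\ell=1+O(u+|h|)$ and $\int du/\sqrt d=(2\sigma)^{-1}\ln(1/|h|)+O(1)$. This gives Eq. (6) and completes Theorem 1.

For the centred ratio, the condition is $R\cos\chi=-A$, where $R^2-A^2=\rho^2c$. The same calculation gives the density

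$$\frac{\rho}{\pi R^2}\max\left(\sigma,\frac{|Ak|}{\sqrt c}\right)\qquad\text{on }c>0 .$$

Since $A^2k^2-sc=\varepsilon R^2$, this is the Cauchy density $\rho\sigma/\pi R^2$ for $\varepsilon\le0$. For $\varepsilon>0$ it is Eq. (8), which decreases with $|k|$ on its support. Finally, if $\varepsilon\le0$ and $u>1$, then $\Pi<0$, and Eq. (12) is also $\rho\sigma/\pi R^2$. This proves Theorem 2.

### Two formulas for the slope

The representation $\kappa=\frac12\int_0^1dt/(1-t+st)$ shows that $\kappa>1/2$, that $\kappa$ decreases with $s$, and that $s\kappa$ increases. Below we may ignore finitely many values of $h$, because $P$ is smooth away from zero.

**Angular form.** Differentiating Eq. (13) gives

$$hP'(h)=\frac1{2\pi\bar I^2h^2}\int_{E>0}|a|E^3e^{-E}(2b-I)\,d\psi.\tag{14}$$

Call a point *favourable* if $I>2b$. For $h>0$ there are two useful criteria.

(F1) A point with $I>0$ is favourable if $b\le0$ or $\kappa h>1$. Indeed, for $b>0$, using $a\le2\rho^2$,

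$$\frac Ib=\bar I\left(\frac1{a/h-b}+\frac1b\right)\ge\frac{4\bar Ih}{a}\ge2\kappa h .$$

(F2) For $s<1/4$, a point with $I<0$ is favourable if

$$h>h_b\equiv(1-\sqrt\varepsilon)\left(1+\frac{\kappa}{2\varepsilon}\right).$$

To see this, note that such a point has $a<0$. On that arc, $-b\ge\rho\cos3\alpha=\rho^2\varepsilon$. Also $r=|a/b|\le1-\sqrt\varepsilon$, because $R=A$ in Eq. (11) at $h=1-\sqrt\varepsilon$. Hence

$$|I/b|=\frac{\bar I\,r}{|b|(h-r)}<2\qquad\text{for }h>h_b .$$

Since $1-\sqrt\varepsilon=4s/(1+\sqrt\varepsilon)$, the threshold $h_b$ increases with $s$. It is below $0.167$ at $s=1/25$ and below $0.89$ at $s=3/20$.

**Radial form.** Let $u_2=1/\varepsilon$ if $\varepsilon>0$, and $u_2=\infty$ otherwise. Split $P=P_0+P_1+P_2$ according to the three ranges

$$(1,u_2),\qquad J_1=\{0<u<1:d>0\}=(u_0,1),\qquad J_2=\{u>u_2:d>0\}.$$

On the first range $\Pi<0$, so $P_0=\rho\sigma(e^{-\kappa}-e^{-\kappa u_2})/\pi R^2$. On the intervals $J_1$ and $J_2$, Eq. (10) gives $|\ell|>\sigma\sqrt d$. The sign of $\ell$ on them is therefore that of, respectively,

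$$\ell(1)=s(2-h),\qquad \ell(u_2)=su_2[(3-4s)h-2].$$

Write

$$\Sigma_j=\frac{\pi R^4hP_j'}{\rho\kappa},\qquad \langle f\rangle_j=\int_{J_j}\operatorname{sgn}(\ell)\,e^{-\kappa u}f\,\frac{du}{\sqrt d}.$$

For any constant $\gamma$, which may differ between $J_1$ and $J_2$,

$$\begin{aligned}
\Sigma_0&=2\sigma\rho^2hk\,(e^{-\kappa}-e^{-\kappa u_2})/\kappa,\\
\Sigma_1&=\langle f_\gamma\rangle_1-(s+\gamma)\,\ell(1)\,e^{-\kappa}/\sigma,\\
\Sigma_2&=\langle f_\gamma\rangle_2+(s+\gamma)\,u_2\,\ell(u_2)\,e^{-\kappa u_2}/\sigma,
\end{aligned}\tag{15}$$

where

$$f_\gamma=m(2k\ell-sh)-E\ell^2+\gamma[(2-E)d+hm].\tag{16}$$

To derive this, use $\Theta$ as the integration variable on $J_j$. Then $u=\rho^2h/(A+R\cos\Theta)$ and $|du|/\sqrt d=u|d\Theta|/\rho|h|$. At fixed $\Theta$,

$$u_h=\frac{u\ell}{hR^2},\qquad u_{hh}=\frac{um(2k\ell-sh)}{h^2R^4},\qquad\text{so that}\qquad P_j=\frac\kappa\pi\int e^{-\kappa u}|u_h|\,d\Theta .$$

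Differentiating the integrand produces $f_0$. The ends $\Theta=0,\pi$ are fixed, and an end at $u=\infty$ contributes nothing. The ends $u=1$ and $u=u_2$ contribute $\mp u_h$ times the integrand of Eq. (5), with $|\ell|/\sqrt d=\sigma$ there. This is Eq. (15) for $\gamma=0$. The general case follows from

$$\partial_u\big(u\sqrt d\,e^{-\kappa u}\big)=e^{-\kappa u}\,[(2-E)d+hm]/\sqrt d .$$

We will use two special cases:

$$f_s=(2-E)(\ell^2+sd)-2\ell R^2,\qquad f_{-s}=R^2[(2-E)\Pi-2\ell]-2shm.\tag{17}$$

The angular and radial forms are linked by $\sum_\pm EI_\pm(2b_\pm-I_\pm)=2\bar I^2f_s/R^4$. Thus the two points with a given $u\in J_j$ contribute to Eq. (14) a positive multiple, independent of $u$, of the integrand of $\langle f_s\rangle_j$.

### Proof of Theorem 3(a)

Here $A\ge0$ and $h<0$. The term $P_0$ increases with $h$.

On $J_2=(u_2,\infty)$, the integrand $|\ell|/R^2\sqrt d$ equals $(s/R^4+\Pi/R^2d)^{1/2}$. Both $R^2$ and $d$ decrease with $h$, since $\partial_hd=2h(u^2-\rho^2)-2u(u-A)<0$. So $P_2$ is nondecreasing.

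On $J_1$ we have $hm>0$ and

$$\ell-\Pi=u(A-\varepsilon u)-h(\rho^2-Au)>0 .$$

Hence $f_{-s}<0$. Equation (15) gives $\Sigma_1<0$, that is, $P_1'>0$. ∎

### Proof of Theorem 3(b)

Let $h\ge1$. If $s\le3/20$, then $\kappa>1$ and $h_b<1$. Every point is favourable, and $P'<0$.

Now let $3/20\le s\le11/12$, so that $\kappa<2$. We choose $\gamma$ to make each integral in Eq. (15) nonpositive.

- On $J_1$ with $h<2$, we have $\ell>0$, $m>0$ and $k\le0$. Thus $f_0<0$.
- On $J_1$ with $h>2$, we have $\ell<0$ and $E<2$. Thus $f_s>0$.
- On $J_2$, which exists only for $s<1/4$, we have $\ell>0$ and $E>0.92\times2.5>2$. Thus $f_s<0$.

Put $t=h-1$. The remaining terms of Eq. (15), divided by $\sigma^3e^{-\kappa}$, sum to

$$-\Lambda t(1+t)+(t-1)+(t-1)_++\lambda[1+(1+2u_2)t],\tag{18}$$

$$\Lambda=\frac{2\rho^2}{s\kappa}\big(1-e^{-\kappa(u_2-1)}\big),\qquad \lambda=2u_2e^{-\kappa(u_2-1)}.$$

For $s\ge1/4$ the last term of (18) is absent, and the sum is clearly negative for $t\le1$. For $t>1$ it is negative because

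$$\frac{s\kappa}{\rho^2}\le\frac{121}{2}\cdot\frac{12}{11}\cdot\frac{\ln(12/11)}{11}\cdot\frac{11}{11}=66\ln\frac{12}{11}<5.75<3+2\sqrt2\le\frac{t(1+t)}{t-1}.$$

For $3/20\le s<1/4$, we have $u_2\ge2.5$ and $\kappa(u_2-1)=4s\kappa u_2\ge0.669\,u_2$. Maximizing over $u_2$ gives $\lambda<0.94$ and $\lambda(1+2u_2)<5.7$. Moreover $\Lambda>6.2$:

- for $s\le1/5$, $\Lambda\ge2(0.8)(0.81)/0.202$;
- for $s\ge1/5$, $\Lambda\ge2(0.75)(0.96)/0.232$.

So (18) is at most $-6.2t^2+0.5t-0.06+(t-1)_+$, which is negative for all $t\ge0$. ∎

### Proof of Theorem 3(c)

Here $s\le1/25$, so $\kappa>1.676$, $A\ge0.92$ and $h_b<0.167$. For $h>1/\kappa$ every point is favourable. We may therefore assume $0<h\le1/\kappa<0.6$.

Let $u_c=\rho^2h/A$ be the zero of $m$. Then $u_0<u_c<1$ and $\kappa u_c<2$.

**Step 1: the range $(u_0,u_c)$.** We show that this range contributes negatively to both $\langle f_s\rangle_1$ and $\langle f_0\rangle_1$.

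The function $m\sqrt d\,e^{-\kappa u}$ vanishes at both ends of the range. Subtracting $k^2/\kappa h$ times its derivative, we may replace $f_s$ by

$$\tilde f=f_s-\frac{k^2}{\kappa h}\left[\frac{hm^2}{u}+d\left(\frac mu-A-\kappa m\right)\right].$$

Completing the square gives

$$E\tilde f=-(E\ell-km)^2+d\left[sE(2-E)+\frac{k^2}{h}\big(Au+(E-1)m\big)\right].$$

Since $m\ge0$ and $E\le2$, the last bracket is at most $s+\rho^2k^2=R^2$. Using $\ell\ge R^2$ and $k\le R$,

$$E\ell-km-R\sqrt d\ \ge\ uR^2\left(\kappa-\cos\Theta-\frac{\sin\Theta}{\rho}\right)>0,$$

because $\kappa^2>1+\rho^{-2}$. Thus $\tilde f<0$. Finally, $f_0\le f_s$ on this range by Eq. (16).

**Step 2: $h>h_b$.** For $u>u_c$ we have $\cos\chi<0$, so Eq. (11) gives $b\le\sigma/k<1/2$. A point with $I>0$ is then favourable, since either $b\le0$ or $I\ge\bar I>1$. Points with $I<0$ are favourable by (F2). Together with Step 1, Eq. (14) gives $P'<0$.

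**Step 3: $h\le h_b$.** Use Eq. (15) with $\gamma=0$. The boundary term at $u_2$ is negative. The boundary term at $1$ equals $-(2-h)\sigma^3e^{-\kappa}$, and it outweighs

$$\Sigma_0\le8\rho^2hku_2\,\sigma^3e^{-\kappa}<1.4\,\sigma^3e^{-\kappa}.$$

It remains to show that the negative contribution of $(u_c,1)$ outweighs $\langle f_0\rangle_2$.

Set $L=1-\rho^2h$, $u_1=L/Ak$, $z=u/u_1$, $K=\kappa u_1$ and $z_c=u_c/u_1$. Then

$$\ell=L(1-z),\qquad -km=L(z-z_c),\qquad z_c\le h<0.17,\qquad 1/A\le u_1<1.1 .$$

The ratio $\kappa/A$ decreases on $s\le1/25$, since its logarithmic derivative is $-1/(2s\bar I)+1/\rho^2+2/A<0$. Hence $K>1.82$.

With $v=1/z$ and $\mu=2Ah/u_1$, define

$$\omega^2=d/u^2=c+\mu v-\tfrac12\mu z_cv^2,\qquad \Omega=\mu+\max(c,0).$$

*The negative contribution.* On $(u_c,1)$, the bound $\ell\ge s(2-h)$ gives $sh\le0.2k\ell$. Therefore $-f_0\ge\ell(E\ell+1.8k|m|)$. Also $\omega^2\le\Omega/z$ there. The magnitude of this contribution is thus at least

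$$\frac{L^2e^{-K}}{\sqrt\Omega}\int_{0.17}^{0.9}e^{K(1-z)}(1-z)\left[K(1-z)+1.8\left(1-\frac{0.17}z\right)\right]\sqrt z\,dz .$$

The integrand increases with $K$ and is log-concave in $z$. At $K=1.82$ it has the following lower bounds.

| $z$ | 0.17 | 0.3 | 0.5 | 0.7 | 0.9 |
|---|---|---|---|---|---|
| integrand exceeds | 2.34 | 2.81 | 1.84 | 0.82 | 0.18 |

The mean of a log-concave function over an interval is at least the geometric mean of its end values. Summing over the four intervals gives $0.333+0.454+0.245+0.076$. The magnitude therefore exceeds

$$1.1\,L^2e^{-K}/\sqrt\Omega .\tag{19}$$

*The contribution of $J_2$.* Here $\ell<0$, so $z>1$, and $-f_0\le|\ell|(E|\ell|-2k|m|)$. With $t=K(z-1)$,

$$\langle f_0\rangle_2\le L^2\int\frac{g(v)}{\omega}\,dv,\qquad g=\frac{e^{-K}}{K}\left(1+\frac tK\right)^2e^{-t}\,t\,(t-1.66)_+ .$$

The function $(1+t/1.82)^2e^{-t}t(t-1.66)$ is log-concave on $t>1.66$. Its maximum lies in $(4,4.1)$ and is below $1.8$. Consequently

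$$\sup g\le\frac{1.8\,e^{-K}}{K},\qquad \int g\,dv\le\frac{3.66\,e^{-1.66}e^{-K}}{K^2}<\frac{0.7\,e^{-K}}{K^2}.$$

Let $v_*$ be the lower end of the range of $v$, so that $\omega^2(v_*)=\max(c,0)$. On $v<1$ we have $\partial_v\omega^2\ge0.83\mu$, and so $\omega^2\ge0.83\,\Omega\,(v-v_*)$.

For given height and mass, the integral of $g/\sqrt{v-v_*}$ is largest when the mass is placed next to $v_*$. It is therefore at most $2(\sup g\int g\,dv)^{1/2}$. We obtain

$$\langle f_0\rangle_2\le2\sqrt{\frac{1.8\times0.7}{0.83}}\;K^{-3/2}\,\frac{L^2e^{-K}}{\sqrt\Omega}<1.01\,\frac{L^2e^{-K}}{\sqrt\Omega}.$$

This is smaller than (19), so $P'<0$. ∎

### Proof of Theorem 3(d)

Here $\rho^2\le1/41$ and $J_2$ is absent. Take $h=3$ and $\gamma=-s$. Then $R^2=1+3\rho^2$, $c=7-4\rho^2$ and $\ell<0$.

Substitution gives $d(6/7)=-81\rho^2/49<0$, so $u>6/7$ on $J_1$. It follows that $|\ell|>0.70$ and $(2-E)\Pi\le\frac{11}{7}\cdot\frac{25}{49}$. Since $2m=R^2+|\ell|$, Eq. (17) gives

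$$-f_{-s}=R^2[3s-(2-E)\Pi]+|\ell|(3s-2R^2)>2.12+0.70\times0.78>2.66 .$$

Because $d$ is convex in $u$,

$$\int_{J_1}\frac{du}{\sqrt d}\ge\frac{2\sqrt{d(1)}}{\partial_ud(1)}=\frac{\sigma}{4+2\rho^2}>\frac{\sigma}{4.05}.$$

Also $\Sigma_0=-12\sigma\rho^2e^{-\kappa}/\kappa>-24\sigma\rho^2e^{-\kappa}$. Therefore

$$\Sigma_0+\Sigma_1>\sigma e^{-\kappa}\left(\frac{2.66}{4.05}-\frac{24}{41}\right)>0 .$$

So $P'(3)>0$. Since $P$ vanishes at infinity, it has a local maximum at some $h>3$. ∎
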